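\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Singular del Pezzo Surfaces of Degrees Two and Three]{Manin's Conjecture for Singular del Pezzo Surfaces of Degrees Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Manin's conjecture, with Peyre's constant, for the split del Pezzo surfaces of degree two of types $2\mathbf A_3+\mathbf A_1$ and $\mathbf A_5+\mathbf A_2$, and for the split cubic surfaces of types $\mathbf A_3+2\mathbf A_1$ and $\mathbf A_4+\mathbf A_1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a del Pezzo surface over $\mathbb Q$ with ADE singularities, and let $\rho$ be the Picard rank of its minimal desingularisation $\widetilde S$. For an anticanonical height $H$ and a suitable open subset $U$ of $S$, Manin's conjecture \cite{FMT} asserts that
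$$N(B)=\operatorname{card}\{x\in U(\mathbb Q):H(x)\le B\}\sim cB(\log B)^{\rho-1},$$
and Peyre \cite{Pey} has predicted the value of $c$. For split cubic surfaces this has been proved for the toric type $3\mathbf A_2$ \cite{BT}, and for surfaces of types $\mathbf E_6$ \cite{BBD}, $\mathbf D_5$ \cite{BrD}, $2\mathbf A_2+\mathbf A_1$ \cite{LB1}, $\mathbf A_5+\mathbf A_1$ \cite{BaD}, $\mathbf D_4$ \cite{LB2} and, very recently, $4\mathbf A_1$ \cite{Zh}. In degree two only one case has been settled, the surface of type $\mathbf E_7$ of Baier and Browning \cite{BB}. See Colpo, Derenthal and Hwang \cite{CDH} for the present state of the subject, and for a surface of degree one with a singularity that is not ADE.

Here we consider two surfaces of degree two in $\mathbb P(1,1,1,2)$,
\begin{align*}
S_1&:\ y^2+x_0x_1y+x_0x_1x_2^2=0&&(2\mathbf A_3+\mathbf A_1),\\
S_2&:\ y^2+x_0x_1y+x_0x_2^3=0&&(\mathbf A_5+\mathbf A_2),
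\end{align*}
and two cubic surfaces in $\mathbb P^3$,
\begin{align*}
S_3&:\ x_1x_3^2+x_0x_1x_3+x_0x_2^2=0&&(\mathbf A_3+2\mathbf A_1),\\
S_4&:\ x_2x_3^2+x_0x_1x_3+x_0x_2^2=0&&(\mathbf A_4+\mathbf A_1).
\end{align*}
We take the $x_j$ to be coprime integers and put $H=\max_j|x_j|$. The set $U$ is defined by $x_0x_1x_2\ne0$. Its complement consists of the lines and, on $S_2$ and $S_4$, one conic, which has only $O(B)$ points of height at most $B$. With $t_3=-t_1-t_2$, define cubic forms in $t_0,t_1,t_2$ by
$$\Phi_0=\begin{cases}t_0^2t_3&(S_1,S_3),\\ t_0^3&(S_2,S_4),\end{cases}\qquad \Phi_1=t_1t_2t_3,\qquad \Phi_2=t_0t_1t_2,\qquad \Phi_3=t_0^2t_1 .$$
Below, $j$ runs over $0,1,2$ for $S_1,S_2$ and over $0,1,2,3$ for $S_3,S_4$.

\begin{thm}\label{t1}
For $S_1,S_2,S_3,S_4$ respectively, let
$$\rho=8,\ 8,\ 7,\ 7,\qquad 1/\alpha=34560,\ 129600,\ 11520,\ 28800.$$
Then $N(B)\sim\alpha\,\omega\,\mathfrak S\,B(\log B)^{\rho-1}$ as $B\to\infty$, where
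$$\omega=\iint_{\mathbb R^2}\frac{du\,dv}{\max_j|\Phi_j(1,u,v)|},\qquad
\mathfrak S=\prod_p\Big(1-\frac1p\Big)^{\rho}\Big(1+\frac\rho p+\frac1{p^2}\Big).$$
The constant is that predicted by Peyre.
\end{thm}

Thus the conjecture holds for two surfaces of degree two whose singularities are all of type $\mathbf A$. Moreover it is now known for an example of each of the seven cubic types whose universal torsor is a hypersurface, as listed by Derenthal \cite{Der}.

The torsor method \cite{Sal} leads to a congruence between two monomials. We treat it by the following mean value theorem. A family of \emph{weights} on $(0,\infty)^s$ is called \emph{bounded} if its members are smooth, are supported in one compact set, and have uniformly bounded derivatives of each order. We write $\bn/\bN=(n_1/N_1,\dots,n_s/N_s)$.

\begin{thm}\label{t2}
Let $F_1,F_2$ be monomials in disjoint sets of the variables $n_1,\dots,n_s$, where $s\le8$. Suppose that each variable occurs with exponent $1$, $2$ or $3$, and that $n_1$ has exponent $1$. For each $\eta>0$ there is a $\delta>0$ with the following property.

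Let $B\ge2$, $B^\eta\le N_i\le B^2$ and $\Pi=N_1\cdots N_s$. Let $F=A_1F_1+A_2F_2$, with integers $0<|A_1|,|A_2|\le B$. Let the weights $w_m$ lie in a bounded family, with $w_m(\bn/\bN)=0$ whenever $F(\bn)=0$. Suppose that either
\begin{itemize}
\item[(i)] $Q\le B^{-\eta}\Pi^{1/2}$, or
\item[(ii)] $Q\le B^{-\eta}N_iN_j$, where $n_i$ and $n_j$ have exponent $2$ in $F_1$ and $F_2$ respectively.
\end{itemize}
Then
$$\sum_{m\le Q}\Bigg|\sum_{\substack{\bn\in\mathbb N^s\\ (A_1A_2F_1F_2,m)=1}}w_m(\bn/\bN)\Big(\one_{m\mid F(\bn)}-\frac1{\phi(m)}\Big)\Bigg|\ll\Pi B^{-\delta}.$$
The implied constant depends only on $\eta$ and the family.
\end{thm}

On $S_1$ the modulus can be as large as $T^{2/3}$, where $T$ is the size of the monomials. The two ranges in Theorem \ref{t2} then meet exactly, and together they cover all but a negligible part of the count.

In case (i) we detect the congruence by Dirichlet characters and apply a mean value of $L$-functions on the critical line, as Huang and Vaughan \cite{HV} do for binary Egyptian fractions. In case (ii) we use Poisson summation and then average over real characters; compare \cite{BaD}. Lattice counts and character moments are also combined in Zhao's work \cite{Zh} on Cayley's cubic.

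The analytic lemmas are collected in \S2, and Theorem \ref{t2} is proved in \S3. In \S4 we parametrise the rational points and bound the contribution of degenerate ranges. Theorem \ref{t1} is deduced in \S5, and \S6 mentions some problems which remain. Throughout, $\cL=\log B$, and $\eps>0$ is arbitrarily small and may change from line to line.

\section{Preliminary Lemmas}

The first lemma contains the large sieve and Huxley's eighth moment estimate; see Theorems 7.13 and 7.34 of Iwaniec and Kowalski \cite{IK}. A star restricts a sum to primitive characters.

\begin{lem}\label{l1}
For $Q,y\ge1$ and real $t$,
\begin{gather*}
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\psi\bmod r}\Big|\sum_{n\le y}z_n\psi(n)\Big|^2\ll(Q^2+y)\sum_{n\le y}|z_n|^2,\\
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\psi\bmod r}|L(\tfrac12+it,\psi)|^8\ll\big(Q(2+|t|)\big)^{2+\eps}.
\end{gather*}
\end{lem}

The next proof uses Linnik's device of applying the large sieve to a high power.

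\begin{lem}\label{l2}
Let $B^\eta\le N\le B^2$ and $Q\le B^8$, and let $v$ range over a bounded family of weights on $(0,\infty)$. For some $\delta=\delta(\eta)>0$,
$$\sum_{m\le Q}\frac1{\phi(m)}\sum_{\substack{\chi\bmod m\\ \chi^6=\chi_0\ne\chi}}\sup_v\Big|\sum_nv(n/N)\chi(n)\Big|\ll NB^{-\delta}.$$
\end{lem}

\begin{proof}
Let the weights be supported in $(0,K]$, and put $\Sigma(\chi,y)=\sum_{n\le y}\chi(n)n^{it}$. By Mellin inversion the supremum is $\ll\int|\Sigma(\chi,KN)|(1+|t|)^{-3}dt$. If $\chi$ is induced by a primitive character $\psi$ of conductor $r>1$, then
$$|\Sigma(\chi,KN)|\le\sum_{d\mid m,\ (d,r)=1}|\Sigma(\psi,KN/d)|.$$
The sum of $1/\phi(m)$ over the multiples $m\le Q$ of $dr$ is $O(B^\eps/(dr))$. It therefore suffices to show, for $y\le KN$ and $1\le Z\le Q$, that
$$\sum_{Z<r\le2Z}\ \sideset{}{^*}\sum_{\psi^6=\psi_0}|\Sigma(\psi,y)|\ll(1+|t|)ZNB^{-2\delta}.$$
There are $O(ZB^\eps)$ characters here, so this is trivial when $y\le N^{1/2}$. When $Z\le N^{1/2}$ it follows from the bound $\Sigma(\psi,y)\ll r(1+|t|)\cL$ given by partial summation. In the remaining case fix an integer $k\ge32/\eta$, so that $y^k\ge Q^2$. The large sieve gives $\sum\sum^*|\Sigma(\psi,y)|^{2k}\ll B^\eps y^{2k}$. By H\"older's inequality our sum is $\ll B^\eps Z^{1-1/(2k)}y\ll B^\eps ZN^{1-1/(4k)}$.
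\end{proof}

\begin{lem}\label{l3}
Let $I$ be an interval. The number of coprime pairs of integers $x,y$ with $0<y\le Y$, $x/y\in I$ and $x\equiv ry\pmod m$ is at most $1+|I|Y^2/m$.
\end{lem}

\begin{proof}
For two distinct pairs, $xy'-x'y$ is a non-zero multiple of $m$. Hence $|x/y-x'/y'|\ge m/Y^2$.
\end{proof}

Let $A,A'$ be non-zero integers and let $l\in\{1,2,3\}$. Define $R(m)$ to be the number of roots of $Ar^l+A'\equiv0\pmod m$ if $(m,AA')=1$, and to be $0$ otherwise. Then $R$ is multiplicative, $R(p)\le l$ and $R(p^i)\le4$. For $k\in\{2,3\}$ put
$$\mathcal P_k(T)=\prod_{p\le T}\Big(1+\frac{(k-1)R(p)}p\Big).$$
The following bound for the divisor function $\tau_k$ is obtained by the method of Erd\H os \cite{Erd}.

\begin{lem}\label{l4}
If $T\ge2$ and $I$ is an interval with $|I|\ge T^{1/8}$, then
$$\sum_{\substack{x\in I,\ (Ax,A')=1\\ 0<|Ax^l+A'|\le T}}\tau_k(|Ax^l+A'|)\ll|I|\,\mathcal P_k(T),$$
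with an absolute implied constant.
\end{lem}

\begin{proof}
Put $z=T^{1/8}$ and $g=\tau_{k-1}$. Let $n\le T$ and $d\mid n$. List the prime factors of $d$ in increasing order, with multiplicity, and write $d=mm'$, where $m$ is the longest initial product not exceeding $z$. Every prime factor of $m'$ is at least $p_0(m)=\max(2,P^+(m),z/m)$, where $P^+$ denotes the largest prime factor. Since $g(d)\le g(m)g(m')$, summing over $m'$ gives
$$\tau_k(n)=\sum_{d\mid n}g(d)\ll\sum_{m\mid n,\ m\le z}g(m)w(m),\qquad w(m)=\min\big(T^{1/100},3^{\log T/\log p_0(m)}\big).$$
So the sum in the lemma is $\ll|I|\sum_{m\le z}g(m)R(m)w(m)/m$.

For $m\le T^{1/16}$ we have $w(m)\ll1$, and these terms contribute $O(\mathcal P_k(T))$. Sort the others by the positive integer $j\ll\log T$ for which $T^{1/(j+1)}<P^+(m)\le T^{1/j}$, so that $w(m)\le3^{j+1}$. With $\sigma=\min(1/3,32j/\log T)$, the sum of $g(m)R(m)/m$ over such $m$ is at most
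$$T^{-\sigma/16}\prod_{p\le T^{1/j}}\sum_{i\ge0}\frac{g(p^i)R(p^i)}{p^{i(1-\sigma)}}\ll T^{-\sigma/16}\mathcal P_k(T),$$
because $\sum_{p\le T^{1/j}}(p^\sigma-1)/p\ll1$. Finally $w(m)T^{-\sigma/16}\ll T^{-1/100}+3^j\exp(-2j)$, and the sum of this over $j$ is bounded.
\end{proof}

\begin{lem}\label{l5}
Suppose that $(k-1)(l-1)\le2$, $T\ge2$ and $Y\ge1$. If one of $A,A'$ is multiplied by an integer $a$, then the mean of $\mathcal P_k(T)$ over $Y\le a<2Y$ is
$$\ll(\log T)^{k-1}\Big(1+\frac{\log T}{\log2Y}\Big)^2.$$
\end{lem}

\begin{proof}
Put $z=\min(T,2Y)$. The primes exceeding $z^{1/12}$ contribute a factor $O((\log T/\log z)^{(k-1)l})$. The product over the other primes is $\sum_d\gamma(d)$, where $d$ runs over the square-free products of these primes and $\gamma(d)=\tau_{k-1}(d)R(d)/d$. Now
$$\sum_d\gamma(d)\log d\le\sum_d\gamma(d)\sum_{p\le z^{1/12}}\frac{6\log p}p\le\frac{\log z}2\sum_d\gamma(d),$$
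so $\sum_d\gamma(d)\le2\sum_{d\le z}\gamma(d)$. A unit $r$ modulo $d$ is counted by $R(d)$ for at most one class of $a$ modulo $d$. Hence $R(d)$ has mean $O(1)$ when $d\le2Y$, and $\sum_{d\le z}\gamma(d)$ has mean $O((\log z)^{k-1})$.
\end{proof}

\begin{lem}\label{l6}
Let $\theta=\prod_p\theta_p$ be a function on $\mathbb N^r$, where $\theta_p(\bn)$ depends only on $\sigma=\{i:p\mid n_i\}$. Suppose that $\theta_p(\sigma)\ll1$, that $\theta_p(\sigma)=1+O(1/p)$ when $|\sigma|=1$, and that $\theta_p(\emptyset)=1$ for all but finitely many $p$. Uniformly for $w$ in a bounded family, the quantity $(N_1\cdots N_r)^{-1}\sum_{\bn}w(\bn/\bN)\theta(\bn)$ is bounded, and as $\min N_i\to\infty$ it equals
$$\Big(\int w\Big)\prod_p\Big(1-\frac1p\Big)^r\sum_\sigma\frac{\theta_p(\sigma)}{(p-1)^{|\sigma|}}+o(1).$$
\end{lem}

\begin{proof}
By inclusion and exclusion, $\theta(\bn)=\sum_{d_i\mid n_i}h(\mathbf d)$, where $h$ is supported on square-free $d_i$. The hypotheses imply that $\sum h(\mathbf d)/(d_1\cdots d_r)$ converges absolutely, and its value is the product above. Interchange the summations and use dominated convergence.
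\end{proof}

\section{Proof of Theorem \ref{t2}}

We have $Q\le B^8$. When $F(\bn)\ne0$ the divisor bound gives
\begin{equation}\label{triv}
\sum_{m\le Q}\Big(\one_{m\mid F(\bn)}+\frac1{\phi(m)}\Big)\ll B^\eps .
\end{equation}

Suppose first that (i) holds. By orthogonality, the inner sum in the theorem is
$$\frac1{\phi(m)}\sum_{\chi\ne\chi_0}\chi(-A_1)\bar\chi(A_2)\sum_{\bn}w_m(\bn/\bN)\chi(F_1(\bn))\bar\chi(F_2(\bn)).$$
For the characters with $\chi^6=\chi_0$ we sum first over $n_1$, and Lemma \ref{l2} shows that their total contribution is $O(\Pi B^{-\delta})$.

For the other characters, let $l_i$ be the exponent of $n_i$ in $F_1/F_2$. No $\chi^{l_i}$ is principal. We apply Mellin inversion in every variable and move each contour to the critical line, crossing no pole. The sum over $\bn$ is then
$$\ll\Pi^{1/2}\int_{\mathbb R^s}\prod_{i=1}^s\frac{|L(\frac12+it_i,\chi^{l_i})|}{(1+|t_i|)^4}\,d\mathbf t
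\ll\Pi^{1/2}\Big(1+\sum_{i=1}^s\int_{\mathbb R}\frac{|L(\frac12+it,\chi^{l_i})|^8}{(1+|t|)^4}\,dt\Big),$$
since $s\le8$. The map $\chi\mapsto\chi^{l_i}$ has fibres of size $O(B^\eps)$, and passing to a primitive character changes the $L$-value by a factor $O(B^\eps)$. Also $\sum_{m\le Q,\,r\mid m}1/\phi(m)\ll B^\eps/r$. Hence Lemma \ref{l1}, applied to dyadic ranges of the conductor $r$, bounds the total by $\Pi^{1/2}QB^\eps\le\Pi B^{\eps-\eta}$.

Now suppose that (ii) holds. Write $x,y$ for $n_i,n_j$, write $X,Y$ for $N_i,N_j$, and let $\bn'$ denote the other variables. Then $F=Ax^2+A'y^2$, where $AA'$ is $n_1$ times an integer independent of $n_1$. Call $\bn'$ exceptional if $-AA'$ is a square. The proportion of exceptional $\bn'$ is $O(N_1^{-1/2})$, so by (\ref{triv}) they contribute $O(\Pi B^{\eps-\eta/2})$.

Let $\bn'$ be non-exceptional and $(m,AA')=1$, and write $w_m(\bn/\bN)=v(x/X,y/Y)$. The solutions of $m\mid F$ with $(xy,m)=1$ satisfy $x\equiv ry\pmod m$ for one of the $R(m)\ll B^\eps$ roots of $Ar^2+A'$. For each root, M\"obius inversion and Poisson summation give
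$$\sum_{\substack{x\equiv ry\ (m)\\(y,m)=1}}v\Big(\frac xX,\frac yY\Big)=\sum_{d\mid m}\frac{\mu(d)XY}{dm}\sum_{\substack{h,h'\in\mathbb Z\\ rh+h'\equiv0\ (m/d)}}\widehat v\Big(\frac{hX}m,\frac{h'Y}m\Big).$$
The term $h=h'=0$ contributes $\phi(m)m^{-2}XY\widehat v(0,0)$.

In every other term, $m/d$ divides the non-zero integer $Ah'^2+A'h^2$. So, given $d,h,h'$, there are $O(B^\eps)$ possible $m$. For $M\le m<2M$ we may assume that $|h|\le B^\eps M/X$ and $|h'|\le B^\eps M/Y$, with negligible error. The sum of the absolute values of these terms, over this range of $m$ and all the roots, is therefore
$$\ll B^\eps\frac{XY}M\Big(\frac{M^2}{XY}+\frac MX+\frac MY\Big)\ll XYB^{\eps-\eta}.$$
This is acceptable. Next, by M\"obius inversion,
$$\frac1{\phi(m)}\sum_{(xy,m)=1}v\Big(\frac xX,\frac yY\Big)=\frac{\phi(m)}{m^2}XY\widehat v(0,0)+O\Big(\frac{B^\eps(X+Y)}m\Big),$$
and this error is also acceptable. Since $R(m)=\sum_{\chi^2=\chi_0}\chi(-AA')$, it remains to bound
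$$XY\sum_{m\le Q}\frac1m\sum_{\chi^2=\chi_0\ne\chi}\Big|\sum_{\bn'}\widehat v(0,0)\chi(AA')\Big|.$$
We may restore the exceptional $\bn'$ here at a cost $O(\Pi B^{\eps-\eta/2})$. As a function of $n_1/N_1$, the integral $\widehat v(0,0)$ lies in a bounded family. Summing first over $n_1$ and using Lemma \ref{l2}, we obtain $O(\Pi B^{-\delta})$. \qed

\section{Lemmas on the Surfaces}

We treat the four surfaces together, using the variables
$$e,\ f,\quad a_0,a_1,a_2,a_3,\quad b_0,b_1,b_2,b_3,\quad c_0,c_1,c_2.$$
For each surface some of these are \emph{omitted}, which means that they are set equal to $1$ in all formulae. Let $\bn=(n_1,\dots,n_s)$ list the remaining $a_i$ and $b_i$, and let $k$ be the number of remaining $c_i$. The data, including a parameter $\nu$, are as follows.
$$\begin{array}{c|l|c|c|c}
&\text{omitted}&s&k&\nu\\ \hline
S_1&a_3,b_3&6&3&1\\
S_2&c_2&8&2&0\\
S_3&a_3,b_3,c_2&6&2&1\\
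S_4&b_3,c_2&7&2&0
\end{array}$$
In each case $\rho=s+k-2+\nu$.

The variables also label curves. In $\mathbb P^2$ let $e,a_0,b_0,c_0$ be the lines on which $t_0,t_1,t_2,t_3$ vanish. Blow up in turn the points
\begin{gather*}
a_0\cap b_0\cap c_0,\quad f\cap c_0,\quad e\cap c_0,\\
e\cap a_0,\quad a_1\cap a_0,\quad a_2\cap a_0,\quad e\cap b_0,\quad b_1\cap b_0,\quad b_2\cap b_0,
\end{gather*}
calling the exceptional curves $f,c_2,c_1,a_1,a_2,a_3,b_1,b_2,b_3$, and skipping the steps that belong to omitted variables. Strict transforms keep their names. On the resulting surface $\widetilde S'$ two curves meet, in one point, precisely when they are \emph{adjacent} in one of the chains
$$(e,a_1,a_2,a_3,a_0,f),\qquad(e,b_1,b_2,b_3,b_0,f),\qquad(e,c_1,c_0,c_2,f),$$
from which the omitted variables are deleted. No three of the curves meet. Put
\begin{gather*}
M_1=a_0a_1a_2^2a_3^3,\qquad M_2=b_0b_1b_2^2b_3^3,\qquad M_3=c_0c_1c_2,\\
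P=n_1\cdots n_s,\qquad D=a_1a_2^2a_3^3b_1b_2^2b_3^3c_1c_2^2f^\nu,\\
t_0=ea_1a_2a_3b_1b_2b_3c_1,\qquad t_i=fc_2M_i\quad(i=1,2,3).
\end{gather*}
By a \emph{solution} we mean a choice of integer values, with $a_0b_0c_0\ne0$ and the other variables positive, such that
\begin{equation}\label{tor}
M_1+M_2+M_3=0
\end{equation}
and non-adjacent variables are coprime. In particular $(M_1,M_2)=1$. The next lemma is an instance of the descent described by Derenthal and Tschinkel \cite{DT}; the underlying Cox rings are found in \cite{Der}.

\begin{lem}\label{l7}
The points of $U(\mathbb Q)$ are in bijection with the solutions. The coprime coordinates of the point are $x_j=\Phi_j(t_0,t_1,t_2)/D$. Thus for $\nu=1$,
$$x_0=e^2a_1b_1c_0c_1^2,\qquad x_1=f^2a_0b_0c_0c_2^2,\qquad x_2=efP,$$
with $x_3=e^2a_1b_1c_1M_1$ on $S_3$. For $\nu=0$,
$$x_0=e^3a_1^2a_2b_1^2b_2c_1^2,\qquad x_1=f^3a_0b_0c_0,\qquad x_2=ef^2P,$$
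with $x_3=e^2fa_0a_1^2a_2^2a_3^2b_1c_1$ on $S_4$.
\end{lem}

\begin{proof}
The forms $\Phi_j$, together with $y=\Phi_1\Phi_3$ on $S_1$ and $y=\Phi_2\Phi_3$ on $S_2$, define an isomorphism from $\{t_0t_1t_2t_3\ne0\}\subset\mathbb P^2$ to $U$. Indeed, put $x_3=y/x_1$ on $S_1$ and $x_3=y/x_2$ on $S_2$. The inverse is then given by $t_3/t_0=x_1/x_2$, together with $t_1/t_3=x_3/x_0$ if $\nu=1$ and $t_1/t_0=x_3/x_0$ if $\nu=0$.

Take $(t_0,t_1,t_2)$ primitive with $t_0>0$, and begin with $(e,a_0,b_0,c_0)=(t_0,t_1,t_2,t_3)$. The following condition holds: a prime divides a set of variables only if the corresponding curves have a common point. At each blow-up, define the new variable to be the greatest common divisor of the variables whose curves pass through the centre, and divide them by it. The quotients are coprime in pairs. A prime factor of the new variable divides no variable whose curve misses the centre. So the condition is preserved, and the step is reversible. This gives the bijection.

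The formulae for the $x_j$ follow by substitution. From the chains we see that a prime can divide $x_0,x_1,x_2$ only on $S_3$, if it divides $c_0$ and $f$, or on $S_4$, if it divides $b_0$ and $b_2$. In neither case does it divide $x_3$.
\end{proof}

We next identify Peyre's constant. Let $\widetilde S=\widetilde S'$ when $\nu=1$, and let $\widetilde S$ be obtained by contracting the curve $f$ when $\nu=0$. This surface is smooth over $\mathbb Z$ and has Picard rank $\rho$. The divisor of $D$ is the relative canonical divisor of $\widetilde S\to\mathbb P^2$. Hence the $x_j$ are anticanonical sections, and by the last paragraph of the proof they have no common zero in any characteristic. So $\widetilde S\to S$ is the minimal desingularisation. Its $(-2)$-curves form the chains
\begin{align*}
S_1&:\ (a_1,e,b_1),\ (a_0,f,b_0),\ (c_0);& S_2&:\ (a_2,a_1,e,b_1,b_2),\ (a_0,b_0);\\
S_3&:\ (a_1,e,b_1),\ (a_0),\ (b_0);& S_4&:\ (a_2,a_1,e,b_1),\ (a_0).
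\end{align*}
The real density is $\omega$, and the $p$-adic density is $p^{-2}\#\widetilde S(\mathbb F_p)=1+\rho/p+1/p^2$. By \cite{DJT}, Peyre's factor $\alpha(\widetilde S)$ is its value for a smooth split surface of the same degree, divided by the order of the Weyl group of the singularities. That value is $1/30$ in degree two and $1/120$ in degree three \cite{Der0}, and the orders are $1152$, $4320$, $96$ and $240$. Thus $\alpha(\widetilde S)=\alpha$, and Peyre's constant is $\alpha\omega\mathfrak S$.

We shall meet $\alpha$ in another form. Let $g_1,\dots,g_{\rho-1}$ be the variables which label the exceptional curves of $\widetilde S\to\mathbb P^2$. Set formally $g_i=B^{\gamma_i}$ and $t_0=t_1=t_2=t_3=(BD)^{1/3}$, with $f=1$ if $\nu=0$. Each variable attached to a curve on $\widetilde S$ then takes the form $B^{\ell(\gamma)}$, with $\ell$ affine. Let $\Delta\subset\mathbb R^{\rho-1}$ be the polytope on which all these $\ell$ are non-negative. Then
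\begin{equation}\label{alpha}
\alpha=\tfrac13\operatorname{vol}\Delta .
\end{equation}
To see this, use as coordinates on $\operatorname{Pic}(\widetilde S)$ the intersection numbers $h$ with a general line and $\gamma_i$ with the $g_i$. These coordinates are unimodular. A class has anticanonical degree one when $3h=1+\log_BD$, and its intersection numbers with our curves are then the $\ell(\gamma)$. Our curves generate the effective cone, since every effective divisor is equivalent to one invariant under scaling $t_0$. So $\Delta$ is the slice of the nef cone which defines $\alpha$, and the measure on that slice is $\frac13d\gamma$.

\begin{lem}\label{l8}
Let $K\ge2$ and $0<\eta<1$, and let $\Lambda$ be any of the quantities
$$\log|n_i|,\qquad\log\frac{a_2b_2}{|a_0a_1b_0b_1|},\qquad\log\frac{a_2b_2}{a_1b_1}.$$
Among the solutions with $H\le B$,
\begin{itemize}
\item[(a)] $O(B\cL^{\rho-1}(K^{-1/16}+\cL^{-1}))$ have $\min(|x_0|,|x_1|,|x_2|)\le B/K$, or have $\nu=0$ and $f>K$;
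\item[(b)] $O(B\cL^{\rho-1}(\eta+\cL^{-1})^{1/3})$ have $|\Lambda|\le\eta\cL$.
\end{itemize}
The implied constants are absolute.
\end{lem}

\begin{proof}
Fix the signs, and fix powers of two $B_0,B_1,B_2\le B$ with $B_j\le|x_j|<2B_j$. Put $\vartheta=B_0B_1^{2-\nu}/B_2^{3-\nu}$. Since $x_0x_1^{2-\nu}/x_2^{3-\nu}=M_3^2/(M_1M_2)$, we have
\begin{equation}\label{sector}
|M_1/M_2|\asymp\max(1,\vartheta)^{\pm1},\qquad |1+M_1/M_2|\ll\vartheta^{1/2}\quad\text{if }\vartheta\le1.
\end{equation}
Divide the range of $\bn$ into dyadic boxes $N_i\le|n_i|<2N_i$, with $N_i\le B$, and put $\Pi=N_1\cdots N_s$. By (\ref{sector}), the sizes of the other $n_i$ determine that of $a_2$ up to $O(1)$ choices. So there are $O(\cL^{s-1})$ boxes.

Let $N^*$ be the largest of the sizes of $a_0,a_1,b_0,b_1$, and put $\mathcal E=(\cL/\log2N^*)^2$. Then
$$\sum_{\rm boxes}\mathcal E^{3/2}\ll\cL^{s-5}\sum_{1\le i\ll\cL}i^3(\cL/i)^3\ll\cL^{s-1}.$$
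As a linear form in the $\log|n_i|$, the quantity $\Lambda$ is not proportional to $\log|M_1/M_2|$. Hence $O((\eta\cL+1)\cL^{s-2})$ boxes are relevant to (b). By H\"older's inequality, the sum of $\mathcal E$ is $O(\cL^{s-1})$ over all boxes, and is $O((\eta+\cL^{-1})^{1/3}\cL^{s-1})$ over those relevant to (b).

Also, $B_2\vartheta^{1/16}$ is a monomial of degree one in $B_0,B_1,B_2$, with each exponent at least $1/16$. Its sum over the $B_j$ is therefore $O(B)$, and is $O(BK^{-1/16})$ if one of them is at most $B/K$. So the lemma follows from two assertions:
\begin{itemize}
\item when $\nu=1$, each box contributes $O(B_2\vartheta^{1/16}\cL^{k-1}\mathcal E)$;
\item when $\nu=0$, each box and each $f$ contribute $O(f^{-2}B_2\vartheta^{1/16}\mathcal E)$, apart from terms whose grand total is $O(B\cL^{\rho-2})$.
\end{itemize}

Suppose that $\nu=1$. Given $\bn$, there are at most $\tau_k(|M_1+M_2|)$ choices for the $c_i$. The sizes of $x_0$ and $x_1$ then confine $e$ and $f$ to dyadic ranges, and the size of $x_2$ shows that there are $O(B_2/\Pi)$ pairs $e,f$.

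Choose $T\asymp\max(|M_1|,|M_2|)$ with $|M_1+M_2|\le T$ throughout the box. The longest of the variables $|n_i|$, say $x$, has size $X\gg T^{1/4}$. Fix the others. By (\ref{sector}), $x$ lies in an interval of length $O(X\min(1,\vartheta^{1/2}))$. Since $|M_3|\ge1$ we have $\vartheta\gg T^{-2}$, and so $X\vartheta^{1/16}\gg T^{1/8}$. Lemma \ref{l4}, applied to an enlarged interval, bounds the sum of $\tau_k(|M_1+M_2|)$ over $x$ by $O(X\vartheta^{1/16}\mathcal P_k(T))$. If $x$ has exponent $1$, then $\mathcal P_k(T)\ll\cL^{k-1}$. Otherwise its exponent is $2$, and we average over the variable of size $N^*$ by Lemma \ref{l5}. This proves the first assertion.

Suppose that $\nu=0$, so that $\rho=s$, and fix $f$. Then $e\asymp E=B_2/(f^2\Pi)$ and $c_1\asymp C$, where
$$E^3a_1^2a_2b_1^2b_2C^2\asymp B_0.$$
We may assume that $E,C\gg1$. Let $(x,y)$ be whichever of $(|a_0|,|b_0|)$ and $(a_3,b_3)$ has the larger product of sizes, $XY$ say. Let $J\ge1$ be the ratio of the larger product to the smaller.

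Fix $c_1$ and the other $n_i$. The condition $c_1\mid M_1+M_2$ gives $x\equiv ry\pmod{c_1}$ for one of $R(c_1)$ roots $r$, with $l=1$ or $3$. By (\ref{sector}), $x/y$ lies in an interval of length $O(\vartheta^{1/16}X/Y)$. So Lemma \ref{l3} leaves $O(R(c_1)(1+\vartheta^{1/16}XY/C))$ pairs $x,y$, and each determines $c_0$.

The standard bound for non-negative multiplicative functions \cite[Corollary 2.15]{MV} gives
$$\sum_{n\le z}R(n)\ll\frac z{\log z}\mathcal P_2(z)\qquad(z\ge2).$$
Thus $\sum_{c_1\asymp C}R(c_1)$ is always $O(C\cL)$, because $R(p)\le1$ unless $p\equiv1\pmod3$. It is also $O(C\mathcal E)$ on average over the other $n_i$: this is trivial if $l=1$, and follows from Lemma \ref{l5} if $l=3$. Hence the box contributes
$$\ll\frac{B_2}{f^2}\Big(\vartheta^{1/16}\mathcal E+\frac{\cL C}{XY}\Big).$$

It remains to sum the second term. Since $(XY)^2\asymp J|a_0a_3b_0b_3|\asymp JB_2/(Ef^2a_1a_2b_1b_2)$, this term is
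$$\ll\frac{\cL(B_0B_2)^{1/2}}{fE(a_1b_1J)^{1/2}}.$$
The logarithms of $a_1$, $b_1$, $|a_0b_0|/(a_3b_3)$, $|P|$ and $|M_1/M_2|$ are independent linear forms in the $\log|n_i|$. So the sum of $E^{-1}(a_1b_1J)^{-1/2}$ over the boxes with $E\gg1$ is $O(\cL^{s-5})$. The sums over $f$ and $B_1$ each give a factor $O(\cL)$, and those over $B_0,B_2$ are geometric. The total is $O(B\cL^{s-2})$, as required.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Put $\lambda=t_0^3/D$, $u=t_1/t_0$ and $v=t_2/t_0$, so that $x_j=\lambda\Phi_j(1,u,v)$. When $\nu=0$ we fix $f$, count only solutions with that value of $f$, and allow implied constants to depend on it. Define $\mathfrak S^*=\mathfrak S$ if $\nu=1$, and
$$\mathfrak S^*=\frac1{f^2}\prod_{p\nmid f}\Big(1-\frac1p\Big)^\rho\Big(1+\frac\rho p\Big)\prod_{p\mid f}\Big(1-\frac1p\Big)^\rho\Big(1-\frac1{p^2}\Big)$$
if $\nu=0$. In the latter case $\sum_{f\ge1}\mathfrak S^*=\mathfrak S$, as one sees from the Euler product.

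Let $\Psi$ be smooth and compactly supported in $\Omega=\{(\lambda,u,v):\lambda>0,\ uv(u+v)\ne0\}$. We shall prove that
\begin{equation}\label{smooth}
\sum_{\rm solutions}\Psi(\lambda/B,u,v)=\Big(\alpha\mathfrak S^*\int\Psi+o(1)\Big)B\cL^{\rho-1}.
\end{equation}
This implies the theorem. Indeed the conditions
$$\lambda\max_j|\Phi_j(1,u,v)|\le1,\qquad\lambda\min_{j\le2}|\Phi_j(1,u,v)|\ge1/K$$
bound $|u+v|$, $|uv|$ and $\lambda$ from above and below. They therefore define a compact subset of $\Omega$. Its boundary has measure zero, and its volume tends to $\omega$ as $K\to\infty$. We approximate its indicator function from above and below by functions $\Psi$, and sum over $f\le K$ if $\nu=0$. Then we let $K\to\infty$, using Lemma \ref{l8}(a).

Let $V\ge0$ be smooth and supported in $[\frac12,2]$, with $\sum_{i\in\mathbb Z}V(t/2^i)=1$ for $t>0$. Then $\int V(t)\,dt/t=\log2$. The left side of (\ref{smooth}) is $\sum_{\bG}\Sigma(\bG)$, where $G_1,\dots,G_{\rho-1}$ run over $1,2,4,\dots$ and
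$$\Sigma(\bG)=\sum_{\rm solutions}W,\qquad W=\Psi(\lambda/B,u,v)\prod_iV(g_i/G_i).$$
Write $G_i=B^{\gamma_i}$. On the support of $W$ each variable has the order of magnitude $B^{\ell(\gamma)}$, which we call its \emph{size}. Only those $\bG$ for which all sizes are $\gg1$ can contribute, and we discard the rest. Let $N_i$ be the size of $n_i$, and put $\Pi=N_1\cdots N_s$. The three monomials $M_i$ have a common size $T$, and $|x_0|\asymp|x_1|\asymp|x_2|\asymp B$. In particular $ef\Pi\asymp B$.

Fix a small $\eta>0$. Call $\bG$ \emph{good} if every $N_i\ge B^\eta$ and, when $\nu=1$, the sizes of
\begin{equation}\label{walls}
\frac{a_2b_2}{|a_0a_1b_0b_1|}=\frac{(a_2b_2)^3}{|M_1M_2|}\qquad\text{and}\qquad\frac{a_2b_2}{a_1b_1}
\end{equation}
both lie outside $[B^{-\eta},B^\eta]$. By Lemma \ref{l8}(b), the $\bG$ which are not good contribute $O(\eta^{1/3}B\cL^{\rho-1})$ when $B$ is large. The implied constant is independent of $\eta$.

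Let $\bG$ be good, and fix the signs of the variables. Let $c$ be one of the $c_i$ of greatest size, and put $q=|M_3/c|$. We use (\ref{tor}) to eliminate $c$. Since $q|c|\asymp T$, the function $W$ becomes a weight in the absolute values of the other variables, each divided by its size. These weights lie in a bounded family and vanish when $M_1+M_2=0$.

The coprimality of $c$ and the $n_i$ follows from $(M_1,M_2)=1$. The other conditions on $c$ say that $(c,z)=1$, where $z$ is the product of those of $e$, $f$ and the other $c_i$ which are not adjacent to $c$. Let $\theta'$ be the indicator function of the coprimality conditions not involving $c$. The sum to be evaluated is
$$\Sigma=\sum\theta'W\sum_{\substack{d\mid z\\(dq,M_1M_2)=1}}\mu(d)\one_{dq\mid M_1+M_2},$$
where the outer sum is over all the variables other than $c$ (and other than $f$, if $\nu=0$). The condition $(dq,M_1M_2)=1$ is redundant here. Let $\Sigma^*$ be the same sum with $\one_{dq\mid M_1+M_2}$ replaced by $1/\phi(dq)$. We claim that
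\begin{equation}\label{compare}
\Sigma=\Sigma^*+O(B^{1-\delta'})
\end{equation}
for some $\delta'=\delta'(\eta)>0$. Put $Z=B^\kappa$, where $\kappa>0$ will be chosen in terms of $\eta$.

First consider the terms with $d>Z$. They contribute $O(B^{1+\eps}/Z)$ to $\Sigma^*$. In $\Sigma$ we have $d\mid c$, so $c$ has a divisor $h>Z^{1/3}$ in common with one of the at most three factors of $z$. Suppose that this factor is $e$ or $f$. Given $\bn$, there are $O(B^\eps)$ choices for the $c_i$, $d$ and $h$, and a proportion $O(1/h)$ of the values of that factor is divisible by $h$. So these terms contribute $O(B^{1+\eps}Z^{-1/3})$.

The only other possibility is that $S=S_1$ and $h\mid(c_1,c_2)$. Then $h^2\mid M_1+M_2$ and $h\ll T^{1/2}$. Now $|a_0b_0|\,a_1b_1\,(a_2b_2)^2\asymp T^2$. By the condition on the second ratio in (\ref{walls}), one of the pairs $(a_i,b_i)$ therefore has sizes $X,Y$ with $XY\gg T^{1/2}B^{\eta/4}$. Fix the other $n_i$. By Lemma \ref{l3} the number of values of this pair is
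$$\ll B^\eps\sum_{Z^{1/3}<h\ll T^{1/2}}\Big(1+\frac{XY}{h^2}\Big)\ll B^\eps XY\big(B^{-\eta/4}+Z^{-1/3}\big).$$
So these terms also contribute $O(B^{1-\delta'})$.

Now consider the terms with $d\le Z$. Fix $e$ and $f$, and put $m=dq$. Each $m$ arises from $O(B^\eps)$ choices of $d$ and the remaining $c_i$, and we take the choice which gives the largest difference. The conditions $(n_i,c_j)=1$ are contained in $(m,M_1M_2)=1$. We remove the conditions between two $n_i$, and between an $n_i$ and $e$ or $f$, by M\"obius inversion, and truncate each M\"obius variable at $Z$. The truncation affects only $O(B^\eps\Pi/Z)$ values of $\bn$, and by (\ref{triv}) each of them contributes $O(B^\eps)$.

We are left with $Z^{O(1)}$ sums, in each of which $n_i$ runs over the multiples of an integer $d_i\le Z^{O(1)}$. These are sums of the kind in Theorem \ref{t2}, with $N_i/d_i$ in place of $N_i$, with $|A_1|,|A_2|\le Z^{O(1)}$, and with $Q$ of order $Zq$. We check its hypotheses.
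\begin{itemize}
\item If $\nu=0$, then $q\ll c_1$. The relation $|x_0|\asymp|x_2|$ gives $\Pi\gg a_1^2c_1^2$, so $\Pi^{1/2}\gg qB^\eta$.
\item If $\nu=1$, then $q\ll T^{2/3}$. If the first ratio in (\ref{walls}) is large, then $a_2b_2\gg qB^{\eta/3}$. If it is small, then
$$\Pi\asymp\frac{T^2}{a_2b_2}\gg T^{4/3}B^{\eta/3},$$
so $\Pi^{1/2}\gg qB^{\eta/6}$.
\end{itemize}
Thus, when $\kappa$ is small, (i) or (ii) holds with $\eta/7$ in place of $\eta$. Theorem \ref{t2} supplies a saving $B^{-\delta}$, with $\delta$ independent of $\kappa$. We choose $\kappa$ so small that the factor $Z^{O(1)}$ is at most $B^{\delta/2}$. Summing over $e$ and $f$, we obtain (\ref{compare}).

We now evaluate $\Sigma^*$. Carrying out the sum over $d$ gives
$$\Sigma^*=\sum\frac Wq\prod_p\theta_p(\sigma),$$
where $\sigma$ is the set of variables, other than $c$, which are divisible by $p$. Here $\theta_p(\sigma)=1$ if $\sigma$ is empty, a single $n_i$, or an adjacent pair. Also
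$$\theta_p(\{c_i\})=\frac{p-1+\iota}{p-1},\qquad\theta_p(\{e\})=\frac{p-2+\iota}{p-1},\qquad\theta_p(\{f\})=\frac{p-2+\iota}{p-1},$$
where in each case $\iota$ is $1$ if the variable is adjacent to $c$ and $0$ otherwise. For all other $\sigma$ we have $\theta_p(\sigma)=0$.

The curves $e$ and $f$ each meet three of the others, every other curve meets two, and $(p-1)(p-2)$ points of $\widetilde S'(\mathbb F_p)$ lie on none. It follows that $(p-1)^{2-|\sigma|}\theta_p(\sigma)$ is the number of points of $\widetilde S'(\mathbb F_p)$ lying on exactly the curves in $\sigma$, when the curve $c$ is disregarded.

There are $\rho+2$ variables of summation. So the local factor in Lemma \ref{l6} is $(1-1/p)^\rho p^{-2}$ times
$$\begin{cases}
\#\widetilde S'(\mathbb F_p)=p^2+\rho p+1&\text{if }\nu=1,\\
\#(\widetilde S'\setminus f)(\mathbb F_p)=p^2+\rho p&\text{if }\nu=0,\ p\nmid f,\\
(p-1)\,\#f(\mathbb F_p)=p^2-1&\text{if }\nu=0,\ p\mid f.
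\end{cases}$$
The product of the local factors is therefore $f^{2-2\nu}\mathfrak S^*$.

The corresponding integral is that of $W$ against $q^{-1}$ times Lebesgue measure in the variables of summation. On the real solutions of (\ref{tor}) this measure does not depend on which $c_i$ is eliminated. Eliminating $c_0$, we find that it equals
$$\frac{de\,da_0\,db_0}{c_1c_2}\prod_idg_i=\frac{dt_0\,dt_1\,dt_2}{f^{2-2\nu}D}\prod_i\frac{dg_i}{g_i}=\frac{d\lambda\,du\,dv}{3f^{2-2\nu}}\prod_i\frac{dg_i}{g_i}.$$
We sum over the signs and apply (\ref{compare}) and Lemma \ref{l6}. For large $B$ this shows that $\Sigma(\bG)\ll B$ for every good $\bG$, with a constant independent of $\eta$. If in addition all the sizes $B^{\ell(\gamma)}$ are at least $B^\eta$, it gives
$$\Sigma(\bG)=\Big(\frac{(\log2)^{\rho-1}}3\,\mathfrak S^*\int\Psi+o(1)\Big)B$$
uniformly in $\bG$.

None of the affine functions of $\gamma$ occurring in these conditions vanishes identically. So the last formula applies to $(\operatorname{vol}\Delta+O(\eta))(\cL/\log2)^{\rho-1}$ tuples $\bG$, and there are $O(\eta\cL^{\rho-1})$ other good tuples. By (\ref{alpha}), the left side of (\ref{smooth}) is
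$$\Big(\alpha\mathfrak S^*\int\Psi+O(\eta^{1/3})+o(1)\Big)B\cL^{\rho-1}.$$
Letting $B\to\infty$ and then $\eta\to0$ proves (\ref{smooth}), and with it the theorem. \qed

\section{Further Comments}

Since (\ref{smooth}) holds for every $\Psi$, Theorem \ref{t1} remains true when the maximum in $H$ and $\omega$ is replaced by any norm. We have not obtained a rate of convergence, because the ranges near the boundary of $\Delta$ and near the walls given by (\ref{walls}) are only bounded from above. One expects a formula $B\,p(\log B)+O(B^{1-\delta})$ with a polynomial $p$ of degree $\rho-1$.

Our proof depends on $M_3$ being a product of distinct variables. Derenthal's list \cite{Der} contains four further types of degree two for which the conjecture is open, namely $\mathbf D_4+3\mathbf A_1$, $\mathbf D_5+\mathbf A_1$, $\mathbf D_6+\mathbf A_1$ and $\mathbf E_6$. For the last of these one needs to count the solutions of
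$$a_0a^3+b_0b^3=c^2$$
with $a_0,a,b_0,b$ all of size $X$. There should be $X^{2+o(1)}$ of them, but the relevant congruences lie outside the range of Theorem \ref{t2}. The same equation arises for the surface of degree one and type $\mathbf E_6+\mathbf A_2$, and the conjecture remains open for all ADE surfaces of degree one.

\end{document}
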